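# Unrestricted Spatial Regression Methods: Finite-Sample Guarantees for Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** The debate over spatial confounding turns on when the credible interval from a spatial mixed model can be trusted, given that its random effect is rarely believed to describe the truth. We show that a condition on the covariate suffices. Suppose the covariate is a Gaussian field whose unknown covariance belongs to the family used for the random effects. Then, under flat priors on the variances or a broad class of proper priors, the Type-S error of the model is at most nominal. This holds for every graph, sample size, likelihood and response vector, including counts. For Gaussian models with flat priors, the interval has at least nominal coverage for every fixed residual field. The proof rests on a sharp, dimension-free inequality for Gaussian measure. For the Gaussian ICAR model on large graphs, we show that the guarantee costs no efficiency and that the covariance condition cannot be dropped. On planar maps, restricted spatial regression, and every method that alleviates spatial confounding in the sense of Khan and Calder, has Type-S error tending to one.

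**Keywords:** Confounding; Spatial Statistics; Bayesian; Double Robustness; Disease Mapping

## 1. Introduction

Regression with a spatial random effect is the default analysis of areal data in epidemiology, ecology and the social sciences. Its usual justification assumes that the unexplained part of the response is a draw from the random effect's distribution. Hodges and Reich (2010) pointed out that this is seldom meant literally. The unexplained part is one fixed map, and the random effect is a device for smoothing it. It is then unclear what the reported uncertainty of a regression coefficient means.

This doubt matters most when the covariate looks like the random effect. The two then compete, and the coefficient can change greatly when the random effect is added. Reich et al. (2006) and Hughes and Haran (2013) responded by making the random effect orthogonal to the covariates. Khan and Calder (2022) showed that such restricted spatial regression (RSR) models reproduce the non-spatial estimate, typically with an even smaller posterior variance. In their simulations the unrestricted model stayed close to or better than its nominal error rates, for Gaussian and count data, even when it had not generated the data. They did not prove this, and they left open when the unrestricted model should be preferred.

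In this paper we give an answer. The resemblance between the covariate and the random effect is itself a sufficient condition for valid inference. If the random effects could have generated the covariate, then under suitable priors the posterior probability of each sign of the coefficient is a valid $p$-value. Nothing needs to be assumed about the response, and no approximation is involved. The spatial mixed model thus has two separate justifications, one through the residual and one through the covariate. We know of no earlier finite-sample result of this kind for its posterior.

Section 2 describes the models and related work. Section 3 states the main theorem and its consequences, and Section 4 applies it to disease mapping. Appendix A collects conditions and preliminary facts, and Appendix B contains the proofs.

## 2. Background

### 2.1 Inference on Regression Coefficients in Mixed Models

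Let $y$ be the response on $n$ regions and $x\in\mathbb R^n$ the covariate of interest. Let $Z$ hold the other covariates, and let $P$ be the orthogonal projection onto $\mathcal C(Z)^\perp$. The analysis model has linear predictor

$$
\eta=\beta x+Z\gamma+w,\qquad w\sim N(0,\Sigma(\theta)),\qquad \Sigma(\theta)=\sum_{k=1}^K\theta_kV_k. \tag{1}
$$

The $V_k$ are fixed non-negative definite matrices, which need not commute, and $\theta\in(0,\infty)^K$. The vector $\gamma$ has a flat prior. The pair $(\beta,\theta)$ has a possibly improper prior density $\pi$, which we set to zero for $\theta$ outside the open orthant.

In the *Gaussian model*, $y=\eta$ and $V_1=I$. In the *general model*, $y$ has likelihood $f(y\mid\eta)$, which may be any non-negative measurable function of $\eta$. Further parameters or random effects that are a priori independent of $(\beta,\theta,\gamma,w)$ can be integrated into $f$.

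For a connected graph with Laplacian $Q$, the choice $Z=\mathbf 1$, $V_1=I$, $V_2=Q^+$ (the pseudoinverse) gives the intrinsic conditional autoregressive (ICAR) model for Gaussian data. With a Poisson likelihood it gives the model of Besag, York and Mollié (1991).

Write $L_y(\mu,\theta)$ for the likelihood when $\beta x$ is replaced by a vector $\mu$ and both $\gamma$ and $w$ are integrated out. The posterior $\Pi$ has density proportional to $\pi(\beta,\theta)L_y(\beta x,\theta)$. We use only two properties of $L_y$. It depends on $\mu$ only through $P\mu$. And because independent Gaussian vectors add, for $\phi\in[0,\infty)^K$,

$$
E\,L_y(\mu+t\xi,\theta)=L_y(\mu,\theta+t^2\phi),\qquad \xi\sim N(0,\Sigma(\phi)). \tag{2}
$$

All credible intervals are equal-tailed with level $1-\alpha$. If a posterior is improper, the interval is taken to be the whole line and no sign is declared. Following Khan and Calder, a *Type-S error* is the exclusion of zero when the coefficient is zero.

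### 2.2 Spatial Confounding

According to Definition 1 of Khan and Calder (2022), a method *alleviates spatial confounding* if it has the non-spatial posterior mean and a posterior variance between those of the non-spatial and unrestricted spatial models. RSR was designed with this aim. Hanks et al. (2015) and Zimmerman and Ver Hoef (2022) also document its poor performance.

Recent theory has concentrated on consistency and rates when an unmeasured field is correlated with the covariate (Gilbert et al., 2025; Datta and Stein, 2025; Huang, 2026). Our subject is the calibration of intervals at a fixed sample size. Wi et al. (2026) give random shift tests for spatial regression that are asymptotically exact.

Basing inference on the law of the covariate is an old idea. It underlies randomization tests and the conditional randomization test of Candès et al. (2018), which is exact when that law is known. In genetics, Jakobsdottir and McPeek (2013) calibrate a mixed-model score against the law of the genotype. Yang et al. (2014) study the average of the mixed-model statistic over the markers that define the random effect. Wang et al. (2021) prove asymptotic robustness of mixed-model standard errors in cluster-randomized trials. Bradic et al. (2020) construct an asymptotic, doubly robust test for mixed models. The result below concerns the ordinary posterior, without recalibration or asymptotics.

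It is also related to Casella and Berger (1987). They showed that, in location families with monotone likelihood ratio, the one-sided $p$-value is the infimum of the posterior probability over symmetric unimodal priors. With nuisance parameters that pointwise comparison is unavailable, and we prove a comparison in distribution.

## 3. Consequences of Unrestricted Smoothing

### 3.1 Properties of the Posterior Distribution

We need one condition on the covariate and one on the prior.

**Definition 1.** The covariate $x$ is *represented* given $y$, with coefficients $\phi\in[0,\infty)^K$, if
$$Px\mid y\sim N(0,P\Sigma(\phi)P)$$
and this covariance is not zero.

The analyst need not know $\phi$, and $\phi$ may depend on $y$. The part of $x$ in $\mathcal C(Z)$ is unrestricted. For example, if $Z$ contains low-frequency eigenvectors of $Q$, any amount of confounding at those frequencies is allowed. For the ICAR model, the definition holds when $x$ is independent of $y$ and is the sum of a constant, an ICAR field and white noise, in any proportions.

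**Definition 2.** The prior $\pi$ is *compatible* with $\phi$ if it is even in $\beta$ and, for every $\psi\in\mathbb R^K$, the function $b\mapsto\pi(b,\psi-b^2\phi)$ is non-increasing on $(0,\infty)$.

The covariate and the random effects together contribute covariance $\Sigma(\theta+\beta^2\phi)$ to the linear predictor. Compatibility says that, given this total, the prior on $\beta$ is symmetric and unimodal. Two examples follow by substitution.

- The flat prior $\pi\equiv1$ on the coefficient and the *variances* is compatible with every $\phi$.
- Independent priors $\beta\sim N(0,s^2)$ and $\theta_k\sim$ exponential with mean $m_k$ are compatible with every $\phi$ satisfying
$$2s^2\sum_k\phi_k/m_k\le1. \tag{3}$$

**Theorem 1.** *Consider the Gaussian or the general model (1). Suppose $x$ is represented given $y$ with coefficients $\phi$, and the prior is compatible with $\phi$. Then for $0<t<1/2$,*

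$$
\Pr\{\Pi(\beta<0\mid y,x)\le t\mid y\}\le t,\qquad
\Pr\{\Pi(\beta>0\mid y,x)\le t\mid y\}\le t .
$$

*In particular, the credible interval excludes zero with conditional probability at most $\alpha$.*

*Proof:* See Appendix Section B.1.

The bound holds for each $y$ separately, so the response may be non-stationary, heavy-tailed, or chosen by someone who knows the analysis model. By conditioning, it also covers covariates that are mixtures over $\phi$ of such Gaussian fields, provided the prior is compatible with each $\phi$ that occurs.

In the Gaussian model the result extends to every value of the coefficient.

**Corollary 1.** *Let $y=\beta_0x+u$, where $u$ is any fixed or random vector and $x$ is represented given $u$. In the Gaussian model with $\pi\equiv1$, the credible interval satisfies*
$$\Pr\{\beta_0\in\text{interval}\mid u\}\ge1-\alpha,$$
*and it misses on each side with probability at most $\alpha/2$.*

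*Proof:* See Appendix Section B.2.

For the ICAR model this posterior is proper whenever $n\ge7$ and $Px$, $Py$ are linearly independent. Corollary 1 gives a frequentist meaning to the interval when the spatial residual is a fixed map.

Theorem 1 can also be applied with the two variables exchanged. Let $\mathcal I$ be the set of all $b$ for which at least one of two flat-prior Gaussian analyses has a credible interval containing zero: the regression of $y-bx$ on $x$, and the regression of $x$ on $y-bx$.

**Corollary 2.** *Let $y=\beta_0x+u$. If either $x$ is represented given $u$, or $u$ is represented given $x$, then $\Pr(\beta_0\in\mathcal I)\ge1-\alpha$. For the ICAR model, $\mathcal I$ is bounded whenever $n\ge7$ and $Px$, $Py$ are linearly independent.*

*Proof:* See Appendix Section B.2.

The second alternative is the usual assumption of the linear mixed model, with an arbitrary fixed design. So $\mathcal I$ is doubly robust in finite samples. It contains the ordinary credible interval and may be larger.

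### 3.2 Implications for Inference

A short calculation shows why such a result is possible. Let $\hat\theta$ maximize $L_y(0,\cdot)$. Suppose $L=L_y(\cdot,\hat\theta)$ is positive and bounded, with bounded continuous derivatives up to order two, and put $\ell=\log L$. By (2) and Taylor's theorem,

$$
0\ge L_y(0,\hat\theta+t^2\phi)-L_y(0,\hat\theta)=\tfrac12t^2\operatorname{tr}\{\Sigma(\phi)\nabla^2L(0)\}+o(t^2).
$$

Since $\nabla^2L/L=\nabla^2\ell+\nabla\ell\nabla\ell^T$, any $x$ with mean zero and covariance $\Sigma(\phi)$ given $y$ satisfies

$$
E\{(x^T\nabla\ell(0))^2\mid y\}\le E\{-x^T\nabla^2\ell(0)\,x\mid y\}. \tag{4}
$$

Thus the variance of the score is at most the expected observed information, whether or not the model fits. If the response were aligned with fields like $x$ more strongly than the fitted model allows, the likelihood would have increased the corresponding variance components. RSR prevents this adjustment by removing the direction of $x$ from the random effect.

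The next three results concern the Gaussian ICAR model with flat priors on large graphs. The first shows that the guarantee is not obtained by making the interval wide.

**Theorem 2.** *Assume conditions A.1. Let $y=\beta_0x+u$, where $x=x_n$ is any non-constant fixed vector and $u\sim N(0,\theta_1^0I+\theta_2^0Q^+)$ with fixed $\theta^0_1,\theta^0_2>0$. Let $\hat\beta$ and $v$ be the generalized least squares estimator and its variance when $\theta^0$ is known. Then, in probability, the total variation distance between the posterior of $\beta$ and $N(\hat\beta,v)$ tends to zero, and $\operatorname{Var}(\beta\mid y,x)/v\to1$.*

*Proof:* See Appendix Section B.3.

When the residual model is correct, the interval therefore has asymptotically exact coverage and oracle length for every covariate, however smooth. Averaging over a represented covariate shows that the bounds in Theorem 1 cannot be lowered.

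The second result shows that the covariance condition cannot be dropped.

**Theorem 3.** *Assume conditions A.1, and let $x\sim N(0,\Omega_n)$. Suppose $Q^{1/2}\Omega_nQ^{1/2}$ is bounded in operator norm and, for some $c>0$ and all large $n$,*
$$
\inf_{\phi\in\mathbb R^2}\big\|Q^{1/2}(\Omega_n-\phi_1I-\phi_2Q^+)Q^{1/2}\big\|_F^2\ge cn .
$$
*Then there are fixed residual vectors $u_n$ for which, with $y=\beta_0x+u_n$, the coverage of the credible interval has limit superior strictly less than $1-\alpha$.*

*Proof:* See Appendix Section B.3.

The third result shows what happens when the non-spatial point estimate is retained.

**Theorem 4.** *Assume conditions A.1, and let the graphs be planar. Let $x\sim N(0,\phi_1I+\phi_2Q^+)$ and $y\sim N(0,\theta^0_1I+\theta^0_2Q^+)$ be independent, with fixed $\phi_1\ge0$ and $\phi_2,\theta^0_1,\theta^0_2>0$. The Type-S error tends to one for each of the following:*

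1. *The non-spatial model, and every RSR model whose basis $W$ has orthonormal columns orthogonal to $\mathbf 1$ and $x$, with random effect precision proportional to $W^TQW$. Here the coefficients have flat priors and the precisions have fixed, independent gamma priors.*
2. *Every method whose posterior mean is the ordinary least squares estimate and whose posterior variance is at most that of the flat-prior ICAR model.*

*Proof:* See Appendix Section B.4.

Part 1 includes the models of Reich et al. (2006) and Hughes and Haran (2013), with any number of basis vectors. Part 2 includes every method that alleviates spatial confounding in the sense of Khan and Calder, relative to this ICAR model. On the same data, the ICAR model has Type-S error at most $\alpha$ for every $n\ge7$. The obstacle therefore lies in the goal itself, and no new construction can meet that goal and remain valid.

## 4. Application to Disease Mapping

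The theory in Khan and Calder (2022) covers Gaussian responses, although these models are mostly used for counts. In their main Poisson simulation, the Type-S error was between 67% and 79% for the non-spatial and restricted models, and between 3% and 7% for the ICAR model. Theorem 1 applies to counts directly.

**Corollary 3.** *On any connected graph, fit the model $y_i\sim\mathrm{Poisson}(E_ie^{\eta_i})$ with $Z=\mathbf 1$, $V_1=I$ and $V_2=Q^+$. Let $y$ be any vector of counts. Let $x$ be independent of $y$, with $Px\sim N(0,\phi_1P+\phi_2Q^+)$ and $\phi\ne0$. The posterior is almost surely proper, and the Type-S error is at most $\alpha$, in each of two cases:*

1. *$\pi\equiv1$, and at least seven counts are positive.*
2. *The normal and exponential priors satisfy (3), and at least one count is positive.*

*Proof:* See Appendix Section B.2.

The counts need not be Poisson, the expected counts $E_i$ may be wrong, and the true risk surface may be anything. Small counts cause no difficulty, since no normal approximation is used.

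This suggests a different way to specify a disease mapping model. The latent risk surface is hard to check, because it is seen only through noisy counts. The covariate is observed directly. One should therefore include enough variance components to describe the covariate, and can check that description without looking at the outcome.

## 5. Discussion

Collinearity between a covariate and a spatial random effect has been treated as a defect of the spatial model. We have shown that, when it arises because the two have covariances from the same family, it protects inference against arbitrary misspecification of the response. For the Gaussian ICAR model this protection costs nothing asymptotically when the model is correct, and it is lost under orthogonal smoothing. Nothing in Theorem 1 is specific to maps, so it also applies to crossed, longitudinal and kinship random effects.

The results have limits.

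- For non-Gaussian responses we control the error at $\beta=0$. We do not prove coverage at other values.
- The exact bound requires a Gaussian covariate, or a mixture of such fields. For other covariates we have only (4).
- Gamma priors on precisions with a flat prior on $\beta$, as in Khan and Calder's Gaussian simulations, are not compatible in the sense of Definition 2. Theorem 1 does not cover them.
- A single Matérn term with unknown range is not of the form (1), although a sum of terms with fixed ranges is.

Finally, the theorem does not remove bias from an unmeasured confounder that is correlated with $Px$. It does bound the damage. If the mean of $Px$ given $y$ is at Mahalanobis distance $\delta$ from zero, Theorem 1 and the Neyman–Pearson lemma give the bound $\Phi(\Phi^{-1}(t)+\delta)$ in place of $t$.

## Appendix A

### A.1 Conditions

These conditions are used only in Theorems 2–4.

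1. The graphs are simple and connected, with $n\to\infty$ vertices and degrees at most a fixed $\Delta$.
2. $Z=\mathbf 1$.
3. The ICAR analysis is the Gaussian model with $V_1=I$, $V_2=Q^+$ and $\pi\equiv1$.

Below, $c$ and $C$ denote positive constants that do not depend on $n$ and may change between occurrences.

### A.2 Laplacian Eigenvalues

Put $N=n-1$, and let $\lambda_1\le\dots\le\lambda_N$ be the non-zero eigenvalues of $Q$. Then

$$
\frac{j^2}{2n^2}\le\lambda_j\le2\Delta. \tag{5}
$$

The upper bound is standard. For the lower bound, walk around a spanning tree, visiting every vertex and using each edge at most twice. Pulling a function back to this path of $2n-1$ vertices at most doubles its Dirichlet form and does not reduce its norm. The Courant–Fischer theorem then gives $\lambda_j\ge2\sin^2\{\pi j/(4n-2)\}\ge j^2/(2n^2)$.

The empirical variance of all $n$ eigenvalues equals the variance of the degrees plus their mean, so it is at least one. Hence the empirical variance of $\lambda_1,\dots,\lambda_N$ is at least $1/2$ for large $n$.

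### A.3 Form of the ICAR Posterior

Fix positive reference values $\theta_1^0,\theta_2^0$, and define

$$
\sigma_j^2=\theta^0_1+\theta^0_2/\lambda_j,\qquad t_j=\frac{\theta_1^0\lambda_j-\theta^0_2}{\theta_1^0\lambda_j+\theta_2^0},\qquad T=\operatorname{diag}(t_j).
$$

To *whiten* a vector, take its coefficient on the $j$th eigenvector and divide by $\sigma_j$, for $j=1,\dots,N$. Let $\tilde x$ and $e$ be the whitened versions of $x$ and $u=y-\beta_0x$. Put $a=\tilde x/|\tilde x|$ and $\tilde\beta=(\beta-\beta_0)|\tilde x|$.

Write $\theta=s\big((1+r)\theta^0_1,(1-r)\theta_2^0\big)$ with $s>0$ and $|r|<1$. The analysis model becomes
$$e\sim N(\tilde\beta a,sD_r),\qquad D_r=I+rT,$$
and the flat prior is proportional to $s\,ds\,dr\,d\tilde\beta$. Define

$$
J_r=a^TD_r^{-1}a,\qquad m_r=\frac{a^TD_r^{-1}e}{J_r},\qquad R_r=\min_b\,(e-ba)^TD_r^{-1}(e-ba).
$$

Integrating out $s$ shows that, given $r$, the posterior of $\tilde\beta$ is Student's $t$ with $N-5$ degrees of freedom, centre $m_r$ and squared scale $R_r/\{(N-5)J_r\}$. The posterior density of $r$ is proportional to

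$$
|D_r|^{-1/2}J_r^{-1/2}R_r^{-(N-5)/2}. \tag{6}
$$

Since $D_r$ is positive definite on $[-1,1]$, the posterior is proper if $n\ge7$ and $Px$, $Py$ are linearly independent.

## Appendix B. Proofs of Theorems

### B.1 Proof of Theorem 1

We first prove an inequality for Gaussian measure. We then show that the posterior mass on $\{\beta>0\}$, as a function of the covariate, belongs to the class it covers.

Let $\nu$ be standard Gaussian measure on $\mathbb R^n$. For a measurable $q$ that is non-negative or bounded, define

$$
U_\rho q(z)=\int q\big(\rho z+\sqrt{1-\rho^2}\,\zeta\big)\,\nu(d\zeta),\qquad \mathcal Gq=\int_0^1U_\rho q\,d\rho .
$$

Let $\mathcal H$ be the Gaussian Sobolev space, with inner product $\langle f,g\rangle=\int(\nabla f\cdot\nabla g+fg)\,d\nu$ and norm $\|\cdot\|$.

On Hermite polynomials of degree $k$, the operator $U_\rho$ multiplies by $\rho^k$, so $\mathcal G$ multiplies by $1/(1+k)$. Expansion in these polynomials gives two standard identities. For $q\in L^2(\nu)$ and $f,g\in\mathcal H$, we have $\mathcal Gq\in\mathcal H$ and

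$$
\langle\mathcal Gq,g\rangle=\int qg\,d\nu,\qquad
\operatorname{Cov}_\nu(f,g)=\sum_{i=1}^n\langle\mathcal G\partial_if,\mathcal G\partial_ig\rangle. \tag{7}
$$

The second is the Gaussian covariance identity; see Houdré and Pérez-Abreu (1995).

**Lemma 1.** *Let $A=\mathcal Gq$ for a measurable $q:\mathbb R^n\to[0,\infty]$, or let $A$ be an increasing pointwise limit of such functions. For every $\kappa>1$,*
$$
\nu\{z:A(z)>\kappa A(-z)\}\le\frac1{1+\kappa}.
$$

*Proof.* The argument combines (7) with the alternating projections of Schwarz's method (Lions, 1988).

*Step 1: Reduction.* If $A_k\uparrow A$ and $A(z)>\kappa A(-z)$, the same strict inequality holds for $A_k$ for all large $k$. By Fatou's lemma, the conclusion passes to increasing limits. We may therefore take $q$ bounded and not almost everywhere zero. Then $A$ is bounded, continuous and strictly positive. Put $B(z)=A(-z)$. By (7), both $F=A$ and $F=B$ satisfy

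$$
F\in\mathcal H,\qquad \langle F,g\rangle\ge0\quad\text{for every non-negative } g\in\mathcal H. \tag{8}
$$

The set $E=\{A>\kappa B\}$ is open and disjoint from $-E$. Let $f$ be a non-zero smooth function with $0\le f\le1$ and compact support $S_+\subset E$. Put $S_-=-S_+$ and $f^-(z)=f(-z)$. It suffices to prove $\int f\,d\nu\le1/(1+\kappa)$.

*Step 2: A comparison principle.* Let $\mathcal H_\pm$ be the closed subspace of functions in $\mathcal H$ that vanish almost everywhere on $S_\pm$. Let $\Gamma_\pm$ be the orthogonal projection onto $\mathcal H_\pm^\perp$. For $g\in\mathcal H$, $F\in\{A,B\}$ and $c\ge0$, we claim that

$$
|g|\le cF\ \text{ a.e. on }S_\pm\quad\Longrightarrow\quad|\Gamma_\pm g|\le cF\ \text{ a.e. on }\mathbb R^n. \tag{9}
$$

Indeed, $g-\Gamma_\pm g\in\mathcal H_\pm$, so $\Gamma_\pm g=g$ on $S_\pm$. Hence the positive part $k=(\Gamma_\pm g-cF)_+$ belongs to $\mathcal H_\pm$ and is orthogonal to $\Gamma_\pm g$. By (8),
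$$\|k\|^2=\langle\Gamma_\pm g-cF,k\rangle=-c\langle F,k\rangle\le0 .$$
So $k=0$. Applying the same argument to $-g$ proves (9).

*Step 3: An angle bound.* Put $h_i=\mathcal G\partial_if$ and $h_i^-=\mathcal G\partial_if^-$. The derivative $\partial_if$ is supported in $S_+$, so (7) gives $\Gamma_+h_i=h_i$. Likewise $\Gamma_-h_i^-=h_i^-$.

The function $h_i$ is bounded, and $A$ is bounded away from zero on $S_+$. By (9), $|h_i|\le cA$ almost everywhere for some $c$. On $S_-$ we have $A\le B/\kappa$, so (9) gives $|\Gamma_-h_i|\le cB/\kappa$. On $S_+$ we have $B\le A/\kappa$, so (9) then gives $|\Gamma_+\Gamma_-h_i|\le cA/\kappa^2$.

Let $M=\Gamma_+\Gamma_-\Gamma_+$, a non-negative self-adjoint operator on $\mathcal H$. Iterating the last two bounds and using (7), we obtain for every $k\ge1$

$$
\langle M^kh_i,h_i\rangle=\int(M^kh_i)\,\partial_if\,d\nu\le c\,\kappa^{-2k}\int A\,|\partial_if|\,d\nu .
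$$

If $h_i\neq0$, Jensen's inequality for its spectral measure gives
$$
\left(\frac{\langle Mh_i,h_i\rangle}{\|h_i\|^2}\right)^k\le\frac{\langle M^kh_i,h_i\rangle}{\|h_i\|^2}.
$$
Taking $k$th roots and letting $k\to\infty$ yields $\|\Gamma_-h_i\|^2=\langle Mh_i,h_i\rangle\le\kappa^{-2}\|h_i\|^2$. Therefore

$$
|\langle h_i,h_i^-\rangle|=|\langle\Gamma_-h_i,h_i^-\rangle|\le\kappa^{-1}\|h_i\|\,\|h_i^-\|. \tag{10}
$$

*Step 4: Conclusion.* Put $m=\int f\,d\nu>0$. The supports of $f$ and $f^-$ are disjoint, so their covariance is $-m^2$. They have the same variance, which is at most $m(1-m)$. Summing (10) over $i$ and using (7) and the Cauchy–Schwarz inequality,

$$
m^2=|\operatorname{Cov}_\nu(f,f^-)|\le\kappa^{-1}\operatorname{Var}_\nu(f)\le\kappa^{-1}m(1-m).
$$

Hence $m\le1/(1+\kappa)$. ∎

*Proof of Theorem 1.* Fix $y$. The posterior depends on $x$ only through $Px$. We may therefore replace $x$ by $\xi(z)=\Sigma(\phi)^{1/2}z$, where $z\sim\nu$. Define

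$$
A(z)=\int_0^\infty\!\!\int\pi(b,\theta)\,L_y(b\,\xi(z),\theta)\,d\theta\,db .
$$

Since $\pi$ is even in $b$, the corresponding integral over $b<0$ is $A(-z)$. Whenever the posterior is proper,

$$
\Pi(\beta<0\mid y,x)=\frac{A(-z)}{A(z)+A(-z)}. \tag{11}
$$

For $\psi\in\mathbb R^K$ and $\tau>0$, consider the set $\{b>0:\pi(b,\psi-b^2\phi)>\tau\}$. By compatibility it is empty or an interval starting at zero. Let $b_*=b_*(\psi,\tau)$ be its length. This is a measurable function, and it is finite because $\phi\ne0$ and $\pi$ vanishes outside the orthant. For $0<b<b_*$, the vector $\psi-b^2\phi$ lies in the open orthant. Substituting $\theta=\psi-b^2\phi$ and using Tonelli's theorem,

$$
A(z)=\iint\left\{\int_0^{b_*}L_y(b\,\xi(z),\psi-b^2\phi)\,db\right\}d\psi\,d\tau. \tag{12}
$$

Fix $0<\omega<1$. For $(\psi,\tau)$ with $b_*>0$, put $d=\omega b_*$ and
$$q_{\psi,\tau}(z)=L_y(d\,\xi(z),\psi-d^2\phi).$$
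By (2), applied with $t=d\sqrt{1-\rho^2}$,

$$
U_\rho q_{\psi,\tau}(z)=L_y(\rho d\,\xi(z),\psi-\rho^2d^2\phi).
$$

Integrating over $\rho$ gives
$$
\int_0^{d}L_y(b\,\xi(z),\psi-b^2\phi)\,db=d\cdot\mathcal Gq_{\psi,\tau}(z).
$$

So if the upper limit $b_*$ in (12) is replaced by $\omega b_*$, the result is $\mathcal Gq$, where
$$q=\iint_{b_*>0}\omega b_*\,q_{\psi,\tau}\,d\psi\,d\tau\ge0.$$
These functions increase to $A$ as $\omega\uparrow1$, so Lemma 1 applies to $A$.

By (11), the event $\Pi(\beta<0\mid y,x)<t$ implies $A(z)>\kappa A(-z)$ with $\kappa=(1-t)/t>1$. Its probability is therefore at most $t$. Applying this to levels decreasing to $t$ gives the bound with a non-strict inequality. The bound for the other sign follows on replacing $z$ by $-z$. If the credible interval excludes zero, one of the two sign probabilities is at most $\alpha/2$. ∎

### B.2 Proofs of Corollaries 1–3

*Corollary 1.* In the Gaussian model, $L_y(\beta x,\theta)=L_u((\beta-\beta_0)x,\theta)$. Under the flat prior, the posterior of $\beta-\beta_0$ is therefore the posterior of the coefficient for the response $u$. Apply Theorem 1 to that response. ∎

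*Corollary 2.* If $\beta_0\notin\mathcal I$, then the regression of $u$ on $x$ and the regression of $x$ on $u$ both exclude zero. Under either hypothesis, Theorem 1 bounds the probability of one of these events by $\alpha$.

For boundedness, note that the values of $b$ accepted by the first regression form the ordinary credible interval. In the second regression, let $c_r$ be the cosine between the whitened vectors $x$ and $y-bx$ in the inner product defined by $D_r^{-1}$. By A.3, given $r$, the posterior is a $t$ distribution whose ratio of centre to scale is $c_r\{(N-5)/(1-c_r^2)\}^{1/2}$. As $b\to\pm\infty$, we have $c_r\to\mp1$ uniformly in $r\in[-1,1]$. So zero is excluded for all large $|b|$. ∎

*Corollary 3.* In view of Theorem 1, only propriety remains. If $y_i\ge1$, the Poisson probability is, as a function of $\eta_i$, a constant multiple of a bounded probability density $k_i$. All the factors of the likelihood are at most one.

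In case 2, keep one factor with $y_i\ge1$ and integrate over the intercept. This shows that $L_y$ is bounded, which suffices because $\pi$ is proper.

In case 1, let $S$ consist of seven sites with positive counts. The values $x_i$ are almost surely distinct, and
$$
\int L_y(\beta x,\theta)\,d\beta\le C\iint E\prod_{i\in S}k_i(\gamma+\beta x_i+w_i)\,d\beta\,d\gamma .
$$
Keeping only two factors shows that the right side is bounded in $\theta$.

Now project $\mathbb R^S$ onto the five-dimensional orthogonal complement of $\operatorname{span}(\mathbf 1,x_S)$. The right side is a constant multiple of the value at zero of a convolution of two laws. One is the projection of $\prod_i k_i$. The other is the Gaussian law of the projection of $w_S$, whose covariance is at least $c(\theta_1+\theta_2)I$. So the right side is at most $C\min\{1,(\theta_1+\theta_2)^{-5/2}\}$, which is integrable over the quadrant. ∎

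### B.3 Proofs of Theorems 2 and 3

Both theorems follow from one lemma, stated in the notation of A.3.

**Lemma 2.** *There is $\epsilon\in(0,1/8)$, depending only on $\theta^0$ and $\Delta$, with the following property. Let $a=a_n$ be any unit vectors, and let $e\sim N(0,I+H_n)$, where $H=H_n$ is symmetric, $\|H\|_{\rm op}\le\epsilon$ and $\operatorname{tr}H=\operatorname{tr}(HT)=0$. Then, in probability, the total variation distance between the posterior of $\tilde\beta$ and $N(a^Te,1)$ tends to zero, and the posterior variance of $\tilde\beta$ tends to one.*

The sequences are arbitrary, so the convergence is uniform in $a$ and $H$.

*Proof.* Write $d_j=1+rt_j$, and let $\operatorname{av}$ denote an average over $j=1,\dots,N$. By A.2, $cj^2/n^2\le d_j\le2$, and the empirical variance of the $t_j$ is at least $c$. Put
$$\Lambda(r)=\log(R_r/N)+\operatorname{av}\log d_j .$$
By (6), the posterior density of $r$ is proportional to $J_r^{-1/2}R_r^{5/2}e^{-N\Lambda(r)/2}$.

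*Step 1: A lower bound for $\Lambda$.* For a large constant $M\ge2$, put $g_j=\min(1/d_j,M)$. Only indices $j\le Cn/\sqrt M$ are truncated, and the lower bound on $d_j$ gives

$$
\operatorname{av}\log d_j\ge-\operatorname{av}\log g_j-C/\sqrt M. \tag{13}
$$

A fixed positive fraction of the pairs $(i,j)$ satisfy $|t_i-t_j|\ge c$. For large $M$, at least half of these involve no truncated index, and then $|\log g_i-\log g_j|\ge c|r|/2$. Put $h_j=g_j/\operatorname{av}g$. Since $h-1-\log h\ge c\min\{1,(\log h)^2\}$, we obtain

$$
\log\operatorname{av}g-\operatorname{av}\log g=\operatorname{av}(h_j-1-\log h_j)\ge c_1r^2, \tag{14}
$$

where $c_1>0$ does not depend on $M$.

Next, $|g_j-1+rt_j|\le4r^2g_j$. For an untruncated index the left side equals $r^2t_j^2g_j$. For a truncated index it is at most $M$, and $|r|>1/2$. The two trace conditions give $\sum_jH_{jj}(1-rt_j)=0$. Hence

$$
\operatorname{av}\{(1+H_{jj})g_j\}\ge(1-4\epsilon r^2)\operatorname{av}g. \tag{15}
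$$

Finally,
$$
R_r\ge\min_b\sum_jg_j(e_j-ba_j)^2=\sum_jg_je_j^2-\frac{(\sum_jg_ja_je_j)^2}{\sum_jg_ja_j^2}.
$$
For fixed $r$, the first term has variance $O(M^2N)$, and the second has mean at most $2M$. Each $\log g_j$ is $M$-Lipschitz in $r$, so a finite grid gives
$$R_r/N\ge\operatorname{av}\{(1+H_{jj})g_j\}-o_P(1)$$
uniformly in $r$. Combining this with (13)–(15), and taking $\epsilon$ small relative to $c_1$, we find that uniformly in $r$,

$$
\Lambda(r)\ge\tfrac12c_1r^2-C/\sqrt M-o_P(1). \tag{16}
$$

*Step 2: Concentration.* Fix $0<\delta\le1/2$. Choosing $M$ large in (16) gives $\inf_{|r|\ge\delta}\Lambda(r)\ge c_1\delta^2/4$ with probability tending to one.

For $|r|\le\delta$, both $J_r$ and $R_r/R_0$ lie between $1/(1+\delta)$ and $1/(1-\delta)$. Also $R_0/N\to1$ in probability. In particular, $\Lambda(r)=o_P(1)$ uniformly on $|r|\le1/N$.

For all $r$ we have $J_r\ge1/2$ and $R_r+m_r^2\le Cn^2|e|^2$. Comparing the two regions shows that the posterior probability of $|r|>\delta$ is exponentially small in $n$, with probability tending to one. That region also contributes $o_P(1)$ to the first two posterior moments of $\tilde\beta$.

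*Step 3: The conditional posterior.* Expanding $D_r^{-1}$ in a geometric series,
$$
E\sup_{|r|\le\delta}|a^TD_r^{-1}e-a^Te|\le\sum_{k\ge1}\delta^kE|a^TT^ke|\le C\delta .
$$
Since $J_r=1+O(\delta)$, it follows that $E\sup_{|r|\le\delta}|m_r-a^Te|\le C\delta$. Uniformly on $|r|\le\delta$, the conditional $t$ posterior has squared scale $1+O(\delta)+o_P(1)$, and its degrees of freedom tend to infinity. Letting $n\to\infty$ and then $\delta\to0$ proves both claims. ∎

*Proof of Theorem 2.* Apply Lemma 2 with $H=0$. Here $v=|\tilde x|^{-2}$ and $a^Te=(\hat\beta-\beta_0)/\sqrt v$. ∎

*Proof of Theorem 3.* Take reference values $\theta^0=(1,1)$, and let $\tilde\Omega$ be the covariance of $\tilde x$. Whitening is multiplication by $(I+Q)^{-1/2}Q^{1/2}$ on $\mathbf 1^\perp$. It carries the span of the two variance components to $\operatorname{span}\{I,T\}$.

Let $H_0$ be the residual from the Frobenius projection of $\tilde\Omega$ onto this span. The hypotheses give $\|\tilde\Omega\|_{\rm op}\le C$ and $\|H_0\|_F^2\ge cn$. The projection coefficients are bounded, because the variance of the $t_j$ is bounded below. Hence $\|H_0\|_{\rm op}\le C$.

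Put $H=\epsilon H_0/C$. This satisfies the conditions of Lemma 2, and
$$\operatorname{tr}(H\tilde\Omega)=\epsilon\|H_0\|_F^2/C\ge cn.$$
The quadratic forms $\tilde x^TH\tilde x$ and $|\tilde x|^2$ have variance $O(n)$, and the second has mean $O(n)$. So there is $c_2>0$ such that $a^THa\ge c_2$ with probability tending to one.

Draw $u$ independently of $x$ so that $e\sim N(0,I+H)$. By Lemma 2, the credible limits for $\tilde\beta$ are $a^Te\pm z_{\alpha/2}+o_P(1)$. Given $x$, however, $a^Te\sim N(0,1+a^THa)$. The coverage, averaged over $u$, therefore has limit superior at most
$$2\Phi\big(z_{\alpha/2}/\sqrt{1+c_2}\big)-1<1-\alpha .$$
For each $n$, choose a value $u_n$ whose conditional coverage is no greater than this average. ∎

### B.4 Proof of Theorem 4

We show that the least squares estimate is at least of order $n^{-1/3}$, while every posterior standard deviation in question is $O_P(n^{-1/2})$. Write $X_n\asymp_P b_n$ when both $X_n/b_n$ and $b_n/X_n$ are bounded in probability.

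*The estimate.* For independent standard normal $\zeta_j$ and weights $c_j\ge0$, not all zero, the form $q=\sum_jc_j\zeta_j^2$ satisfies $Ee^{-sq}\le(1+2sEq)^{-1/2}$ for $s>0$. Markov's inequality then gives $\Pr(q\le\delta Eq)\le(e\delta)^{1/2}$. Thus $q\asymp_PEq$, uniformly in the weights.

Put $S_1=\sum_j\lambda_j^{-1}$ and $S_2=\sum_j\lambda_j^{-2}$. The $j$th eigenvector coefficients of $x$ and $y$ have variances of order $1/\lambda_j$. Therefore $|Px|^2\asymp_PS_1$ and $|Py|^2\asymp_PS_1$, where $cn\le S_1\le Cn^2$ by (5). Given $x$, the product $x^TPy$ is centred normal with variance $\asymp_PS_2$. Hence
$$|\hat\beta_{OLS}|\asymp_P\sqrt{S_2}/S_1 .$$

Spielman and Teng (2007) proved that a planar graph with $n$ vertices and maximum degree $\Delta$ has $\lambda_1\le8\Delta/n$. Thus $\sqrt{S_2}\ge n/(8\Delta)$. Split $S_1$ at $k=\lceil n^{2/3}\rceil$. The Cauchy–Schwarz inequality and (5) give
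$$
S_1\le\sqrt{kS_2}+2n^2/k\le Cn^{1/3}\sqrt{S_2}.
$$
It follows that $\sqrt n\,|\hat\beta_{OLS}|\to\infty$ in probability.

*The variance in part 2.* Apply Theorem 2 conditionally on $x$. The ICAR posterior variance is $\{1+o_P(1)\}/|\tilde x|^2$. The whitened coordinates of $x$ are independent with variances bounded below, so this is $O_P(1/n)$.

*The variance in part 1.* Let $s$ be the error variance and $\tau$ the spatial precision. Because $W$ is orthogonal to $\mathbf 1$ and $x$, the posterior of $\beta$ given $s$ is $N(\hat\beta_{OLS},s/|Px|^2)$, as in Khan and Calder's Theorem 1. After the fixed and random effects are integrated out, the likelihood is proportional to

$$
\prod_{j=1}^{n-2}(s+\delta_j)^{-1/2}\exp\Big\{-\frac{y_j'^2}{2(s+\delta_j)}\Big\}. \tag{17}
$$

Here $\sum_jy_j'^2\le|Py|^2$. The non-zero $\delta_j$ are the eigenvalues of $(\tau W^TQW)^{-1}$, so eigenvalue interlacing gives $0\le\delta_j\le1/(\tau\lambda_j)$. The non-spatial model has all $\delta_j=0$.

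The product (17) is at most $s^{-(n-2)/2}$. Put $s_0=1+|Py|^2/n$. By (5), $\sum_j\log(1+1/\lambda_j)\le Cn$. So on the region $s_0\le s\le2s_0$, $1\le\tau\le2$, the product is at least $(C_1s_0)^{-(n-2)/2}$ for a constant $C_1$. This region has prior probability at least $cs_0^{-a_\epsilon}$, where $a_\epsilon$ is the prior shape parameter of the error precision. Splitting the posterior expectation at $4C_1s_0$ gives

$$
E(s\mid y,x)\le4C_1s_0+Cs_0^{1+a_\epsilon}2^{-n}.
$$

Since $s_0=O_P(S_1/n)=O_P(n)$, the right side is $O_P(S_1/n)$. The posterior variance of $\beta$ is $E(s\mid y,x)/|Px|^2$, which is therefore $O_P(1/n)$.

*Conclusion.* By Chebyshev's inequality, an equal-tailed credible interval lies within $\sqrt{2/\alpha}$ posterior standard deviations of the posterior mean. In both parts, the interval is thus contained in $\hat\beta_{OLS}\pm O_P(n^{-1/2})$. It excludes zero with probability tending to one. ∎
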